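# The Corruption Threshold of 3-Majority Dynamics with Many Opinions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the 3-Majority dynamics, each of $n$ agents repeatedly adopts the majority opinion among three randomly sampled agents. We study this process against an adaptive adversary that rewrites the opinions of $F$ agents per round. For $k$ initial opinions, the best previous guarantee known to us requires $F=O(\sqrt n/k^{3/2})$ and $k=O(n^{1/3}/\sqrt{\log n})$. We show that the budget needed to prevent agreement does not decay with $k$. Its leading term is $c_*\sqrt n$, where $c_*=1/(4\max D)=0.4620\ldots$ and $D$ is Dawson's integral.

Our results hold with high probability and describe three regimes. First, if $F\le(1-\varepsilon)c_*\sqrt n$ and $k\le\eta(\varepsilon)\sqrt n$, almost-consensus occurs within $O(k\log(\sqrt n/k))$ rounds. A small constant times $\sqrt n$ is tolerated for every $k\le n$. Second, if $F\ge(1+\varepsilon)c_*\sqrt n$ and $k\to\infty$, the adversary can postpone agreement for $\exp(\Omega(\min\{k,n^{1/4}\}))$ rounds. Third, the adversary can make an opinion of its own win once $F$ passes $n/(4k^2)$. Thus, for $\log n\ll k\ll\sqrt{n/\log n}$, the tolerable budget is $(1+o(1))\min\{c_*\sqrt n,\,n/(4k^2)\}$.

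**Keywords:** Majority Dynamics; Stabilizing Consensus; Adaptive Adversaries.

## 1 Introduction

The *3-Majority dynamics* is a basic model of agreement among agents without memory; see the survey [1]. Each of $n$ agents holds an opinion in $\mathbb N$. Let $p_i(t)$ be the fraction of agents holding opinion $i$ at time $t$, and let $\gamma_t=\sum_ip_i(t)^2$.

In round $t+1$, every agent samples three agents uniformly with replacement. It adopts an opinion that it sees at least twice, or a uniformly chosen one of the three if they all differ. Given the past, the new opinions are independent with common law

$$q_i=p_i(t)\bigl(1+p_i(t)-\gamma_t\bigr).\tag{1}$$

We write $\tilde p(t+1)$ for the resulting vector of fractions. An adversary then acts on it.

**Definition 1.1 (Bounded adversary).** An *$F$-bounded adversary* sees the entire past, including $\tilde p(t+1)$, and changes the opinions of at most $F$ agents. It may introduce new opinions. The result is $p(t+1)$.

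An opinion is *valid* if it is present at time $0$. The process is in *almost-consensus* when all but $2\sqrt n$ agents hold the same opinion, and $\tau$ is the first such time. The *balanced* configuration with $k$ opinions gives each of them $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ agents.

The main question is how large $F$ can be before agreement fails. For two opinions, a budget of order $\sqrt n$ is tolerated, by an argument that Doerr et al. [9] gave for the median rule. For $k$ opinions, Becchetti et al. [3] proved that valid almost-consensus is reached when $F=O(\sqrt n/(k^{5/2}\log n))$ and $k\le n^{1/3-\varepsilon}$. Ghaffari and Lengler [11] improved this to $F=O(\sqrt n/k^{3/2})$, with $O(k\log n)$ rounds and $k=O(n^{1/3}/\sqrt{\log n})$.

Without an adversary, much more is known. Building on [2, 5, 6, 11], Shimizu and Shiraga [15] showed that the consensus time is $\min\{k,\sqrt n\}$ up to logarithmic factors. Later work refines the dependence on the initial state [8] and treats larger samples [7]. The adversarial setting is listed among the open questions in [15], and we know of no improvement on the bound of [11]. We determine the tolerable budget, including its leading constant.

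### 1.1 Main Results

Dawson's integral is the odd function $D(x)=e^{-x^2}\int_0^xe^{s^2}\,ds$. It satisfies

$$xD(x)+\tfrac12D'(x)=\tfrac12.\tag{2}$$

Its maximum $D_*=0.5410\ldots$ is attained at a unique point $b=0.9241\ldots$, and (2) gives $bD_*=1/2$. Define

$$c_*:=\frac1{4D_*}=\frac b2=0.4620\ldots.$$

Throughout, $\varepsilon\in(0,1)$ is fixed and $n$ is sufficiently large. Our first result gives agreement below $c_*\sqrt n$.

**Theorem 1.2 (Almost-consensus below the threshold).** *The following hold for every $F$-bounded adversary.*

*(i) (Sharp budget.) There are $\eta,C>0$, depending only on $\varepsilon$, with the following property. If at most $k\le\eta\sqrt n$ opinions are present initially and $F\le(1-\varepsilon)c_*\sqrt n$, then*

$$\mathbb P\bigl(\tau\le Ck\log(\sqrt n/k)\bigr)\ge1-n^{-2}.$$

*(ii) (Any number of opinions.) There are absolute constants $c_0,C>0$ such that $F\le c_0\sqrt n$ implies $\mathbb P(\tau\le C\sqrt n)\ge1-n^{-2}$ from every initial configuration.*

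*In both cases, almost-consensus on the same opinion then persists for $e^{\sqrt n/40}$ rounds, except with probability $e^{-\sqrt n/40}$.*

The time in (i) has optimal order for $k\le(n/\log n)^{1/4}$, since $\Omega(k\log n)$ rounds are needed there even when $F=0$ [2]. The next theorem shows that $c_*$ cannot be increased.

**Theorem 1.3 (Exponential-time lower bound).** *There are $k_0,c>0$, depending only on $\varepsilon$, with the following property. Let $k_0\le k\le n^{1/4}$ and $F\ge(1+\varepsilon)c_*\sqrt n$, and start from the balanced configuration with $k$ opinions. Some $F$-bounded adversary keeps $\max_ip_i(t)\le2/k$ for all $t\le e^{ck}$, with probability at least $1-e^{-ck}$.*

If more than $n^{1/4}$ opinions are allowed, the theorem applies to a start that uses only $\lfloor n^{1/4}\rfloor$ of them. Requiring the winner to be valid produces a second threshold.

**Theorem 1.4 (Validity threshold).** *There are $k_0,\eta>0$, depending only on $\varepsilon$, such that the following hold for $k\le\eta\sqrt{n/\log n}$.*

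*(i) If at most $k$ opinions are present initially and $F\le(1-\varepsilon)\min\{c_*\sqrt n,\,n/(4k^2)\}$, then the almost-consensus of Theorem 1.2(i) is on a valid opinion, with probability at least $1-2n^{-2}$.*

*(ii) If $k\ge k_0$ and $F\ge(1+\varepsilon)n/(4k^2)$, then some adversary makes the first almost-consensus invalid, starting from the balanced configuration with $k$ opinions, with probability at least $1-n^{-2}$.*

For $\log n\ll k\ll\sqrt{n/\log n}$, the three theorems give the following worst-case picture, up to factors $1\pm\varepsilon$ in $F$.

| Budget | Outcome | Source |
|---|---|---|
| $F<\min\{c_*\sqrt n,\ n/(4k^2)\}$ | fast agreement on a valid opinion | Theorems 1.2, 1.4(i) |
| $n/(4k^2)<F<c_*\sqrt n$ | fast agreement, possibly invalid | Theorems 1.2, 1.4(ii) |
| $F>c_*\sqrt n$ | no agreement in polynomial time | Theorem 1.3 |

**Remark 1.5 (Origin of the constant).** This remark is heuristic. Near balance, and with time measured in units of $k$ rounds, each $x_i=\sqrt n(p_i-1/k)$ behaves like the unstable diffusion $dx=x\,dt+dB$. By (2), the sum $\sum_i\int_0^{x_i}D$ grows by $1/2$ per round on average, wherever the $x_i$ are. The adversary can lower it by at most $2D_*F/\sqrt n$ per round. The two rates match at $F=c_*\sqrt n$.

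**Remark 1.6 (Sources of the method).** The proof of Theorem 1.2 adapts the block amplification of Dumitriu, Ju and Wang [10], developed for two opinions on resampled block models. They identify a weighted advantage that governs the pace. Since one step is too noisy to show progress, they accumulate the drift over a block with an exponential supermartingale. They then exclude both a long stay and a downward exit, and sum over geometric levels.

We follow that scheme, with a weight built from $D$ and an average over moving reference points. The use of $\gamma_t$ as a potential, together with multi-step concentration, comes from [6, 15]. We truncate $\gamma_t$ to limit the adversary's influence. Pushing only at the boundary of an interval is classical in singular control [4, 12]. Sharing a fixed budget among many particles also appears in Aldous's "Up the River" problem [16].

### 1.2 Notation

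Logarithms are natural, and $x_+=\max\{x,0\}$. The history up to time $t$ is $\mathcal F_t$. Constants $c,C>0$ may vary between occurrences, but never depend on $n$, $k$ or the adversary. In one-step statements we condition on $\mathcal F_t$ and abbreviate $p=p(t)$, $\gamma=\gamma_t$ and $\tilde p=\tilde p(t+1)$.

### 1.3 Organization

Section 2 gathers the one-step estimates. Sections 3, 4 and 5 prove Theorems 1.2, 1.3 and 1.4, and Section 6 discusses what remains open. The supporting lemmas are proved in Appendices A–D. Appendix E states the standard results that we use.

## 2 One-Step Evolution of the Potentials

The lemmas of this section are proved in Appendix A. Our potentials have the form $\Phi(p)=\sum_ig(p_i)$, where $g$ is $\Lambda$-Lipschitz. Changing one agent changes $\Phi$ by at most $2\Lambda/n$. Hence, by Lemma E.1, for all real $\lambda$,

$$|\Phi(p(t+1))-\Phi(\tilde p)|\le\frac{2\Lambda F}n,\qquad \mathbb E\,e^{\lambda(\Phi(\tilde p)-\mathbb E\Phi(\tilde p))}\le e^{\lambda^2\Lambda^2/(2n)}.\tag{3}$$

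### 2.1 The Truncated Collision Probability

For a *level* $\theta>0$, set

$$\psi(r)=r^2-(r-2\theta)_+^2,\qquad m(r)=\min\{r,2\theta\},\qquad\Gamma_\theta(p)=\sum_i\psi(p_i).$$

The function $\psi$ is convex, with $\psi'=2m$, so (3) applies with $\Lambda=4\theta$. Also, $\Gamma_\theta$ is nondecreasing in $\theta$, and $\Gamma_\theta\le\gamma\le\max_ip_i$.

Let $U$ be the share of the opinion held by a uniformly random agent, so that $\mathbb EU=\gamma$. Define

$$V=\operatorname{Cov}(m(U),U)\ge0.$$

**Lemma 2.1 (Drift of $\Gamma_\theta$).** *We always have $\mathbb E\,\Gamma_\theta(\tilde p)\ge\Gamma_\theta(p)+2V$. If $\theta=1/(\eta\sqrt n)$ for a fixed $\eta>0$ and $\Gamma_\theta(p)<\theta$, then also $\mathbb E\,\Gamma_\theta(\tilde p)\ge\Gamma_\theta(p)+1/(9n)$.*

Fix $\delta\in(0,1/100]$ and put $\rho=\delta^4/340$. Call $p$ *flat* if $V\le\delta^3\theta^2/16$. Set $B=0$ if $p$ is flat, and $B=\theta+|\gamma-\theta|$ otherwise.

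**Lemma 2.2 (Flat configurations).** *Suppose $|\Gamma_\theta(p)-\theta|\le\rho\theta$. Then $B\le34V/(\delta^3\theta)$. If $p$ is flat, then $|\gamma-\theta|\le\delta\theta$, and the opinions with $|p_i-\theta|\le2\delta\theta$ have total share at least $1-\delta$.*

### 2.2 The Dawson-Weighted Count

When $p$ is flat, Lemma 2.1 may give almost no drift, so we need a second potential. Fix a smooth even function $\omega:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put

$$L=10\delta\theta\sqrt n,\qquad\chi(x)=\int_{|x|}^\infty D(s)\,\omega(s/L)\,ds,\qquad I=[(1-3\delta)\theta,\,(1+3\delta)\theta].$$

For a *reference point* $z\in I$, define

$$S(p,z)=\sum_i\chi\bigl(\sqrt n\,(p_i-z)\bigr).$$

This counts the opinions whose share is near $z$, giving more weight to closer ones. Here (3) applies with $\Lambda=D_*\sqrt n$. The reference point will move like an opinion that feels neither noise nor corruption.

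**Lemma 2.3 (Drift of $S$).** *There is an absolute constant $C_0$ such that the following holds when $\eta$ is sufficiently small in terms of $\delta$ and $1/(\eta\sqrt n)\le\theta\le\delta^2$. For all $p$ and all $z\in I$,*

$$0\le S(p,z)\le C_0\,\theta^{-1}\log(\theta\sqrt n).$$

*Suppose also that $|\Gamma_\theta(p)-\theta|\le\rho\theta$, that $\gamma\le1/20$, and that $z'=z(1+z-\gamma)$ lies in $I$. Then*

$$\mathbb E\,S(\tilde p,z')\le S(p,z)-\tfrac12+C_0\delta+C_0B/\theta.$$

## 3 Almost-Consensus below the Threshold

This section proves Theorem 1.2. Its lemmas are proved in Appendix B. Assume $F\le(1-\varepsilon)c_*\sqrt n$, which implies $F\le\sqrt n/2$. Set

$$\delta=\min\Bigl\{\frac1{100},\frac\varepsilon{4C_0}\Bigr\},\qquad c_1=\frac{\varepsilon^2}{32},\qquad\theta_*=\min\Bigl\{\delta^2,\frac{c_1}6\Bigr\}.$$

### 3.1 Block Amplification

Fix a level with $1/(\eta\sqrt n)\le\theta\le\theta_*$, and suppose $\Gamma_\theta(p(0))\ge\theta$. Write $\Gamma_t,V_t,B_t$ for the values at $p(t)$. Define

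$$\sigma=\inf\Bigl\{t:\ |\Gamma_t-\theta|>\rho\theta\ \text{ or }\ \sum_{s\le t}V_s>\rho\theta\Bigr\},\qquad T=\bigl\lceil A\,\theta^{-1}\log(\theta\sqrt n)\bigr\rceil.$$

The constant $A=A(\varepsilon)$ is chosen first, and then $\eta=\eta(\varepsilon)$ is taken small. By Lemma 2.2,

$$\sum_{s<\sigma}B_s\le\delta/10,\qquad\text{and hence}\qquad\gamma_s\le1/20\quad\text{for }s<\sigma.\tag{4}$$

Each $z_0\in I$ generates a reference trajectory through $z_{t+1}=z_t(1+z_t-\gamma_t)$. These trajectories repel each other, and the adversary influences them through $\gamma_t$. We therefore cannot choose in advance one that stays in $I$. The next lemma shows that enough of them do.

**Lemma 3.1 (Surviving reference points).** *On $\{\sigma\ge T\}$, the set of $z_0$ with $z_0,\dots,z_T\in I$ has Lebesgue measure at least $2\delta\theta(1+3\theta)^{-T}$.*

Along a surviving trajectory, $S$ has negative drift but stays nonnegative. This rules out a long block.

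**Lemma 3.2 (No long stay).** *If $A$ is sufficiently large, then $\mathbb P(\sigma\ge T)\le n^{-4}$.*

It remains to show that the block ends in the right direction.

**Lemma 3.3 (No downward exit).** *If $\eta$ is sufficiently small, then with probability at least $1-e^{-c\sqrt n}$,*

$$\Gamma_t\ge(1-\rho)\theta+2\sum_{s<t}V_s\qquad\text{for all }t\le T.$$

On this event, if $\Gamma_t<(1+\rho)\theta$ for every $t\le T$, then $\sigma\ge T$. The last two lemmas therefore give

$$\mathbb P\bigl(\Gamma_t\ge(1+\rho)\theta\text{ for some }t\le T\bigr)\ge1-2n^{-4}.\tag{5}$$

### 3.2 The First and Last Stages

Two further lemmas cover the levels outside the range of (5).

**Lemma 3.4 (Reaching the first level).** *Fix $\eta>0$, and let $\theta=1/(\eta\sqrt n)$ and $F\le\eta\sqrt n/144$. From any configuration, $\Gamma_\theta$ reaches $\theta$ within $O(\sqrt n)$ rounds, with probability at least $1-e^{-c\sqrt n}$.*

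**Lemma 3.5 (Completion).** *Let $F\le\sqrt n/2$.*

*(i) If some share is at least a constant $\alpha>0$, then some share reaches $3/4$ within $O_\alpha(\log n)$ rounds, with probability at least $1-n^{-3}$.*

*(ii) If an opinion has share at least $3/4$, then it keeps such a share and attains almost-consensus within $O(\log n)$ rounds, with probability at least $1-n^{-3}$. Once almost-consensus holds, each further round preserves it except with probability $e^{-\sqrt n/20}$.*

### 3.3 Concluding the Proof of Theorem 1.2

For (i), Jensen's inequality gives $\Gamma_{1/k}(p(0))\ge k\psi(1/k)=1/k$. Let $\theta_j=(1+\rho)^j/k$. Since $\Gamma_\theta$ is nondecreasing in $\theta$, the inequality $\Gamma_{\theta_j}\ge\theta_{j+1}$ implies $\Gamma_{\theta_{j+1}}\ge\theta_{j+1}$.

Estimate (5) holds for every adversary, so it can be applied from a stopping time. Apply it successively to the $O(\log n)$ levels $\theta_j\le\theta_*$. The total number of rounds is at most

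$$C\sum_{j\ge0}k(1+\rho)^{-j}\bigl(\log(\sqrt n/k)+j\bigr)\le Ck\log(\sqrt n/k).$$

Afterwards some share exceeds $\theta_*$. This is true from the start if $1/k>\theta_*$. Lemma 3.5 finishes in $O(\log n)$ further rounds, and $\log n\le4k\log(\sqrt n/k)$. The failure probabilities sum to less than $n^{-2}$.

For (ii), take $\varepsilon=1/2$, the corresponding $\eta$, and $c_0=\eta/144$. Lemma 3.4 reaches the level $1/(\eta\sqrt n)$ in $O(\sqrt n)$ rounds. From there, the preceding argument applies with $\eta\sqrt n$ in place of $k$.

Persistence follows from Lemma 3.5(ii) and a union bound. ∎

## 4 Exponential-Time Lower Bound

This section proves Theorem 1.3. Its lemmas are proved in Appendix C. Here $\theta=1/k$, and constants may depend on $\varepsilon$.

### 4.1 The Adversary's Strategy

Fix a smooth nondecreasing function $g$ such that $g=0$ on $(-\infty,0]$, $g(y)\ge y-1$ everywhere, and $g(y)=y-1$ for $y\ge2$. For $K\ge4$, define

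$$u(x)=\operatorname{sgn}(x)\,g\bigl(K(|x|-b)\bigr),\qquad\beta(x)=x-u(x).$$

Both $u$ and $|u|$ are smooth, with bounded derivatives of each positive order, and

$$(|x|-b)_+\le(1+|u(x)|)/K.\tag{6}$$

Let $\mathsf P_s$ be the semigroup of $dX=\beta(X)\,ds+dW$, where $W$ is a Brownian motion. Its invariant law $\pi$ has density proportional to $\exp(2\int_0^x\beta)$. This law is symmetric and has Gaussian tails.

**Lemma 4.1 (Cost of the control).** *For $K$ sufficiently large in terms of $\varepsilon$, and all $s\ge0$,*

$$\mathsf P_s|u|(0)\le\pi(|u|)\le(1+\varepsilon/4)\,b.$$

Fix such a $K$, and put $\tilde p(0)=p(0)$ and $w_0=0$. Define recursively

$$x_i(t)=\sqrt n\,(\tilde p_i(t)-\theta)+w_t,\qquad\bar u_t=\theta\sum_{i\le k}u(x_i(t)),\qquad w_{t+1}=(1+\theta)(w_t-\theta\bar u_t).$$

The numbers $-\theta\sqrt n\,(u(x_i(t))-\bar u_t)$ sum to zero. The adversary rounds each one up or down, preserving the sum, and changes the size of opinion $i$ by the resulting integer. At time $0$ all these changes vanish.

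The adversary follows this rule as long as the state is *regular*, meaning that

$$\theta\sum_i|u(x_i(t))|\le(1+\varepsilon/2)\,b,\qquad|\bar u_t|\le\varepsilon b/4,\qquad\max_i|x_i(t)|\le\sqrt k.\tag{7}$$

Let $\sigma$ now denote the first irregular time. The state at time $0$ is regular.

### 4.2 Tracking the Diffusion

Put $\zeta=\theta^{1/2}+n^{-1/8}$. The next lemma says that one round resembles a step of length $\theta$ of the diffusion.

**Lemma 4.2 (One controlled step).** *At a regular time, the prescribed changes are feasible, and all $p_i(t)$ and $q_i$ equal $\theta(1+O(\zeta))$. Moreover, $\sum_i|x_i|\le Ck$, and the increment $\Delta_i=x_i(t+1)-x_i(t)$ satisfies*

$$\mathbb E\Delta_i=\theta\beta(x_i)+O\bigl(\theta\zeta(1+|x_i|)\bigr),\quad\mathbb E\Delta_i^2=\theta+O\bigl(\theta\zeta(1+|x_i|)\bigr),\quad\mathbb E|\Delta_i|^3=O(\theta^{3/2}).$$

Accumulating these estimates over a block of $O(k)$ rounds shows that regularity rarely fails.

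**Lemma 4.3 (Persistence of regularity).** *For $k\ge k_0$ and $t\ge1$, we have $\mathbb P(\sigma=t)\le Ck(t+1)e^{-ck}$.*

### 4.3 Concluding the Proof of Theorem 1.3

At a regular time, the number of agents moved is half the sum of the absolute changes. By (7), this is at most

$$\frac{\sqrt n}2\Bigl(\theta\sum_i|u(x_i)|+|\bar u_t|\Bigr)+\frac k2\le\Bigl(1+\frac{3\varepsilon}4\Bigr)c_*\sqrt n+n^{1/4}\le F.$$

So the strategy is $F$-bounded. By Lemma 4.2, it keeps all shares below $2/k$ before time $\sigma$. Summing Lemma 4.3 over $t\le e^{c'k}$, with $c'$ small and $k_0$ large, gives $\mathbb P(\sigma\le e^{c'k})\le e^{-c'k}$. ∎

## 5 The Validity Threshold

This section proves Theorem 1.4. Its lemmas are proved in Appendix D. Let $v_t$ be the total share of invalid opinions, and assume $k\le\eta\sqrt{n/\log n}$ with $\eta$ small.

An invalid opinion of share $v$ has drift roughly $v(v-1/k)$, whose minimum is $-1/(4k^2)$. The two lemmas compare this with the adversary's contribution $F/n$.

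**Lemma 5.1 (Containment).** *Suppose there are at most $k$ valid opinions, $k\ge8/\varepsilon$, and $F\le(1-\varepsilon)n/(4k^2)$. Then $v_t\le1/(2k)$ for all $t\le n$, with probability at least $1-n^{-2}$.*

**Lemma 5.2 (Takeover).** *Under the hypotheses of Theorem 1.4(ii), some adversary raises a new opinion to share $3/4$ in $O(k)$ rounds, while all valid shares stay below $2/k$. This has probability at least $1-2n^{-3}$.*

*Proof of Theorem 1.4.* For (i), we may replace $k$ by $\max\{k,\lceil8/\varepsilon\rceil\}$, because $F\le\sqrt n$. Theorem 1.2 gives $\tau\le n$. By Lemma 5.1, the winner at time $\tau$ is valid.

For (ii), run the adversary of Lemma 5.2, let it stop once the new opinion has share $3/4$, and apply Lemma 3.5(ii). ∎

## 6 Future Directions

**Very many opinions.** For $k\ge\eta\sqrt n$, our results give the order $\sqrt n$ of the agreement threshold, but not its constant. At that scale, typical shares are comparable to the width of the Dawson weight, and Lemma 2.3 no longer applies. We do not know whether $c_*$ remains correct there.

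**The Length of the Delay.** Theorem 1.3 is limited to $k\le n^{1/4}$. We expect a delay of $e^{\Omega(k)}$ for all $k$ up to a small multiple of $\sqrt n$.

**Other Update Rules.** The 2-Choices rule has the same mean as (1), but near balance its variance is smaller by a factor of about $2/k$. The heuristic of Remark 1.5 then predicts the threshold $c_*\sqrt{2n/k}$. We have not proved this.

## Appendix A. Deferred Proofs in Section 2

### A.1 Proof of Lemma 2.1

By convexity and (1),

$$\mathbb E\psi(\tilde p_i)\ge\psi(q_i)\ge\psi(p_i)+2m(p_i)\,p_i(p_i-\gamma).$$

Summing over $i$ gives the first claim.

Now suppose $\Gamma_\theta(p)<\theta$. Then $\psi(\max_ip_i)<\theta$, so $\gamma\le\max_ip_i\le1/4+\theta\le1/3$. Since $m(r)\le\psi(r)/r$, we have $\mathbb Em(U)<\theta$. Hence the opinions with $p_i\le3\theta/2$ have total share at least $1/3$.

For such an opinion, $2p_i/3\le q_i\le1.6\,\theta$. By Lemma E.2,

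$$\mathbb E(\tilde p_i-2\theta)_+^2\le\frac{\mathbb E(\tilde p_i-q_i)^4}{(0.4\,\theta)^2}=O\Bigl(\frac{q_i}{n^2\theta}\Bigr)=o(q_i/n).$$

As $\mathbb E\tilde p_i^2=q_i^2+q_i(1-q_i)/n$, it follows that $\mathbb E\psi(\tilde p_i)\ge\psi(q_i)+q_i/(2n)$. These extra terms sum to at least $1/(9n)$. ∎

### A.2 Proof of Lemma 2.2

Let $\bar m=\mathbb Em(U)$ and $r_+=\mathbb E(U-2\theta)_+$. Since $m(r)\le\psi(r)/r\le r$,

$$\bar m\le\Gamma_\theta\le\gamma=\bar m+r_+.$$

Writing $U=m(U)+(U-2\theta)_+$ gives

$$V=\operatorname{Var}m(U)+(2\theta-\bar m)\,r_+\ge\operatorname{Var}m(U)+\theta r_+/2.$$

Thus both $\gamma$ and $\bar m$ lie within $\rho\theta+2V/\theta$ of $\theta$.

If $p$ is not flat, then $\theta<16V/(\delta^3\theta)$. Hence $B\le2\theta+2V/\theta\le34V/(\delta^3\theta)$.

If $p$ is flat, then $\gamma$ and $\bar m$ lie within $\delta\theta$ of $\theta$. By Chebyshev's inequality, $|m(U)-\bar m|\le\delta\theta$ with probability at least $1-\delta$. On that event, $m(U)=U$ and $|U-\theta|\le2\delta\theta$. ∎

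### A.3 Proof of Lemma 2.3

All implicit constants in this proof are absolute. Take $\eta$ small enough that $L\ge1/\delta$. Put

$$h(x)=-x\chi'(x)=xD(x)\omega(x/L)\ge0.$$

By Lemma E.3, the functions $h$, $xh'$, $\chi''$ and $\chi'''$ are bounded, and $\|\chi\|_\infty=O(\log L)$. By (2) and Lemma E.3,

$$h-\tfrac12\chi''=\tfrac12\ \text{ on }[-L,L],\qquad h-\tfrac12\chi''\ge-O(L^{-2})\ \text{ elsewhere}.\tag{8}$$

For any reference point in $I$, only shares in $[0.77\,\theta,1.23\,\theta]$ contribute to $S$. There are at most $2/\theta$ of these, which proves the first claim.

Let $\mathcal A=\{i:\theta/2\le p_i\le2\theta\}$, so that $|\mathcal A|\le2/\theta$.

*Opinions outside $\mathcal A$.* These contribute nothing to $S(p,z)$, and they have $q_i\le0.51\,\theta$ or $q_i\ge1.9\,\theta$. To contribute to $S(\tilde p,z')$, such an opinion needs $|\tilde p_i-q_i|\ge\theta/4$. By Chebyshev's inequality, their total expected contribution is at most $16\|\chi\|_\infty/(n\theta^2)$. This is at most $\delta$ when $\eta$ is small.

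*Opinions in $\mathcal A$.* Put $x_i=\sqrt n(p_i-z)$ and $\kappa_i=p_i+z-\gamma$, so that $|\kappa_i|\le1/10$. By (1),

$$y_i:=\sqrt n\,(q_i-z')=(1+\kappa_i)x_i.$$

Since $h$ and $xh'$ are bounded,

$$\chi(y_i)-\chi(x_i)=-\int_0^{\log(1+\kappa_i)}h(x_ie^s)\,ds=-\kappa_ih(y_i)+O(\kappa_i^2).$$

The noise $\xi_i=\sqrt n(\tilde p_i-q_i)$ is centered, with variance $q_i(1-q_i)$. Lemma E.2 gives $\mathbb E|\xi_i|^3=O(\theta^{3/2})$. By Taylor's formula,

$$\mathbb E\chi(y_i+\xi_i)-\chi(x_i)=-\kappa_ih(y_i)+\tfrac12q_i(1-q_i)\chi''(y_i)+O(\kappa_i^2+\theta^{3/2}).\tag{9}$$

If $p$ is not flat, (9) is $O(\theta+\gamma)=O(B)$, so its sum over $\mathcal A$ is $O(B/\theta)$. Since $B/\theta\ge1$, the claim follows for large $C_0$.

If $p$ is flat, then $\gamma=\theta(1+O(\delta))$ and $\kappa_i=O(\theta)$. The first two terms of (9) vanish unless $|y_i|\le2L$. In that case $p_i$, $\kappa_i$ and $q_i(1-q_i)$ all equal $\theta(1+O(\delta))$. Using $\theta\le\delta^2$, we find that (9) equals

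$$-\theta\bigl(h-\tfrac12\chi''\bigr)(y_i)+O(\delta\theta).$$

By Lemma 2.2, at least $(1-3\delta)/\theta$ opinions satisfy $|p_i-\theta|\le2\delta\theta$. Each of them has $|x_i|\le L/2$, and so $|y_i|\le L$. Summing over $\mathcal A$ and applying (8) gives at most $-1/2+O(\delta)$. ∎

## Appendix B. Deferred Proofs in Section 3

### B.1 Proof of Lemma 3.1

Each map $z\mapsto z(1+z-\gamma_t)$ is an increasing bijection of $[0,\infty)$. Choose $z_T\in[(1-\delta)\theta,(1+\delta)\theta]$ and iterate backward. We claim that, with $R_t=\sum_{t\le s<T}B_s$,

$$(1-\delta)\theta e^{-2R_t}\le z_t\le(1+\delta)\theta e^{2R_t}.$$

By (4), these bounds place $z_t$ in $I$. Assume that they hold at time $t+1$.

If $p(t)$ is flat, then $|\gamma_t-\theta|\le\delta\theta$. The forward map moves points away from $\gamma_t$, so $z_t$ lies between $z_{t+1}$ and $\gamma_t$. The bounds then hold at time $t$.

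If $p(t)$ is not flat, then $z_t\le z_{t+1}/(1-\gamma_t)\le2\theta$. Therefore

$$|\log(z_{t+1}/z_t)|\le2|z_t-\gamma_t|\le2B_t,$$

and the bounds again hold at time $t$.

On $I$, each forward map has derivative at most $1+3\theta$. The starting points constructed above are mapped onto an interval of length $2\delta\theta$. They therefore form an interval of length at least $2\delta\theta(1+3\theta)^{-T}$. ∎

### B.2 Proof of Lemma 3.2

Fix $z_0\in I$. Write $S_t=S(p(t),z_t)$, and let $J_t$ be the indicator of $\{\sigma\ge t,\ z_0,\dots,z_t\in I\}$. Then $J_{t+1}$ is $\mathcal F_t$-measurable, and $J_{t+1}\le J_t$.

When $J_{t+1}=1$, Lemma 2.3 applies by (4). By (3), the adversary raises $S$ by at most $2D_*F/\sqrt n\le(1-\varepsilon)/2$. Take $\lambda=\varepsilon/4$. Since $C_0\delta\le\varepsilon/4$, the second bound in (3) gives

$$\mathbb E\bigl[e^{\lambda S_{t+1}}\mid\mathcal F_t\bigr]\le\exp\Bigl(\lambda S_t-\frac{\lambda\varepsilon}4+\frac{\lambda^2}2+\frac{C_0B_t}\theta\Bigr)=\exp\Bigl(\lambda S_t-c_1+\frac{C_0B_t}\theta\Bigr).$$

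Consequently,

$$J_t\exp\Bigl(\lambda S_t+c_1t-\frac{C_0}\theta\sum_{s<t}B_s\Bigr)$$

is a nonnegative supermartingale. Using $S_T\ge0$, the bound on $S_0$ in Lemma 2.3, and (4), we obtain

$$\mathbb EJ_T\le\exp\bigl(-c_1T+2C_0\theta^{-1}\log(\theta\sqrt n)\bigr).$$

Integrate over $z_0\in I$, an interval of length $6\delta\theta$. By Lemma 3.1 and $3\theta\le c_1/2$,

$$\mathbb P(\sigma\ge T)\le3\exp\bigl(-c_1T/2+2C_0\theta^{-1}\log(\theta\sqrt n)\bigr).$$

Finally, $\theta^{-1}\log(\theta\sqrt n)\ge\frac14\log n$, as one sees by treating $\theta\ge n^{-1/4}$ and $\theta<n^{-1/4}$ separately. A large $A$, independent of $\eta$, now gives the result. ∎

### B.3 Proof of Lemma 3.3

For small $\eta$,

$$T\le A\eta\log(1/\eta)\sqrt n+1\le\rho\sqrt n/8.$$

By (3), the adversary lowers $\Gamma_\theta$ during the block by at most $8\theta FT/n\le\rho\theta/2$ in total.

By (3) and Lemma E.1, the accumulated centered sampling noise stays above $-\rho\theta/2$, except with probability $\exp(-\rho^2n/(128T))\le e^{-c\sqrt n}$. Adding the drifts from Lemma 2.1 proves the claim. ∎

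### B.4 Proof of Lemma 3.4

While $\Gamma_\theta<\theta$, its drift after corruption is at least

$$\frac1{9n}-\frac{8\theta F}n\ge\frac1{18n}.$$

Suppose it stays below $\theta$ for $T'=\lceil36\theta n\rceil=O(\sqrt n)$ rounds. Then the accumulated sampling noise is at most $-\theta$. By (3) and Lemma E.1, this has probability at most $\exp(-n/(32T'))$. ∎

### B.5 Proof of Lemma 3.5

*Part (i).* Let $\xi=\sqrt n(\tilde p-q)$. Then $\mathbb E\|\xi\|_2\le1$, and Lemma E.1 gives

$$\mathbb P(\|\xi\|_2\ge1+s)\le e^{-s^2}.$$

Label the opinions so that $p_1\ge p_2\ge\cdots$. Since $q_1\ge p_1$, the largest share falls by at most $(\|\xi\|_2+1)/\sqrt n$ in a round. It therefore stays above $\alpha/2$ for any $O(\log n)$ rounds, except with probability $n^{-4}$.

Suppose $\alpha/2\le p_1\le3/4$. Put $G=\sqrt n(p_1-p_2)$, and let $G'$ be the corresponding gap one round later. From $\gamma\le p_1^2+p_2(1-p_1)$ we get

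$$p_1+p_2-\gamma\ge p_1(1-p_1)\ge\alpha/8.$$

Also, $q_j\le q_2$ for $j\ge2$. Hence

$$G'\ge(1+\alpha/8)G-2\|\xi\|_2-1.\tag{10}$$

Let $K$ be a large constant, and put $\Psi=K/\max\{G,K\}$. If $G>K$, then (10) gives

$$\mathbb E\Psi'\le\frac{\Psi}{1+\alpha/16}+Ce^{-cG^2}\le(1-\alpha/32)\Psi.$$

If $G\le K$, note that $\alpha/2\le q_1\le15/16$. By the Berry–Esseen theorem, $\xi_1\ge2K+3$ with probability bounded away from zero. Given such a value of $\xi_1$, the other shares have conditional means at most $q_j$. By Markov's inequality for their $\ell^2$ deviation, $\max_{j\ge2}\xi_j\le2$ with conditional probability at least $1/2$. In that case $G'\ge2K$, so again $\mathbb E\Psi'\le(1-c)\Psi$.

Always $n^{-1/2}\le\Psi\le1$. The probability that the largest share stays in $[\alpha/2,3/4]$ for $t$ rounds is therefore at most $\sqrt n(1-c)^t$. This proves (i).

*Part (ii).* Let $r=1-p_1\le1/4$. From $\gamma\le p_1^2+r^2$ we get $1-q_1\le3r^2$. By Chernoff's bound with parameter $1/10$, sampling leaves at most $3.3nr^2+\sqrt n/2$ agents outside opinion $1$, except with probability $e^{-\sqrt n/20}$. After corruption,

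$$r'\le3.3r^2+n^{-1/2}.$$

Thus $r'\le7r/8$ if $r\ge20/\sqrt n$, and $r'\le2/\sqrt n$ otherwise. Both claims follow. ∎

## Appendix C. Deferred Proofs in Section 4

### C.1 Proof of Lemma 4.1

Let $f=D$ on $[-b,b]$, and let $f(x)=D_*\operatorname{sgn}x$ elsewhere. Since $D'(b)=0$, the function $f$ is $C^1$. Integration by parts gives $\pi(\beta f+f'/2)=0$.

By (2), $xf+f'/2=\frac12+D_*(|x|-b)_+$. Also $uf=D_*|u|$. Combining these identities with (6),

$$\pi(|u|)=b+\pi\bigl((|x|-b)_+\bigr)\le b+\frac{1+\pi(|u|)}K.$$

This gives the second inequality for large $K$.

Because $\beta$ is odd, $|X|$ is a strong Markov process with continuous paths. Run one copy from $0$ and a stationary copy independently until they meet, and together afterwards. The first never exceeds the second. Since $|u(x)|$ is nondecreasing in $|x|$, the first inequality follows. ∎

### C.2 Proof of Lemma 4.2

By (6) and (7), $\sum_i|x_i|\le Ck$. The average of the $x_i$ is $w_t$, so $|w_t|\le C$. After corruption,

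$$y_i:=\sqrt n\,(p_i(t)-\theta)=x_i-\theta u(x_i)-(w_t-\theta\bar u_t)+O(n^{-1/2}).$$

Hence $|y_i|\le C(1+|x_i|)\le C\sqrt k$, and $\|y\|_2^2\le Ck^{3/2}$.

Since $k\le n^{1/4}$, we have $\sqrt{k/n}\le\theta n^{-1/8}$. All prescribed shares are therefore $\theta(1+O(n^{-1/8}))$. In particular they are positive, so the changes are feasible.

Using $\gamma_t=\theta+\|y\|_2^2/n$ in (1),

$$\sqrt n\,(q_i-\theta)=y_i+p_i(t)\Bigl(y_i-\frac{\|y\|_2^2}{\sqrt n}\Bigr)=(1+\theta)y_i+O\bigl(\theta n^{-1/8}(1+|x_i|)\bigr).$$

This gives $q_i=\theta(1+O(\zeta))$. Adding $w_{t+1}$ cancels the term common to all opinions, and leaves

$$\mathbb E\,x_i(t+1)=(1+\theta)\bigl(x_i-\theta u(x_i)\bigr)+O\bigl(\theta n^{-1/8}(1+|x_i|)\bigr).$$

This is the stated estimate for the mean.

The centered part of $\Delta_i$ has variance $q_i(1-q_i)=\theta(1+O(\zeta))$ and third absolute moment $O(\theta^{3/2})$. Since $|\mathbb E\Delta_i|\le C\theta(1+|x_i|)\le C\theta^{1/2}$, the other two estimates follow. ∎

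### C.3 Proof of Lemma 4.3

*The maximum.* Put $\lambda=\sqrt k/4$, and consider a regular time. If $x_i\ge\sqrt k/2$, then $\beta(x_i)\le-2x_i$, so $\mathbb E\Delta_i\le-\theta\sqrt k/2$. Lemma E.2 and $q_i\le2\theta$ give

$$\mathbb Ee^{\lambda\Delta_i}\le\exp\bigl(-\lambda\theta\sqrt k/2+2\theta\lambda^2\bigr)=1.$$

If $x_i<\sqrt k/2$, the same lemma gives $\mathbb Ee^{\lambda x_i(t+1)}\le Ce^{k/8}$. By induction,

$$\mathbb E\bigl[e^{\lambda x_i(t)};\,\sigma\ge t\bigr]\le C(t+1)e^{k/8}.$$

The same bound holds for $-x_i$. By Markov's inequality, the last condition of (7) fails at time $\sigma=t$ with probability at most $Ck(t+1)e^{-k/8}$.

*The averages.* Let $f$ be one of $|u|$, $u$ and $-u$, and let $\varepsilon'>0$ be small. By Lemma E.4, we can choose $H$ such that

$$|\mathsf P_sf(x)-\pi(f)|\le\varepsilon'(1+|x|)\qquad\text{for }s\ge H.$$

Let $t_0=\max\{0,t-\lceil Hk\rceil\}$. For $t_0\le j\le t$, define

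$$f_j=\mathsf P_{(t-j)\theta}f,\qquad Y_j=\sum_if_j(x_i(j)).$$

The first three derivatives of $f_j$ are bounded by a constant $C_H$. Indeed, the noise is additive and $\beta$ has bounded derivatives, so the derivatives of the stochastic flow obey deterministic bounds on finite time intervals.

For $|x|\le\theta^{-1/2}$, the diffusion started at $x$ satisfies

$$X_\theta-x=W_\theta+\theta\beta(x)+O_{L^4}(\theta^{3/2}),$$

because $\beta$ is Lipschitz. Its increment therefore obeys the three moment estimates of Lemma 4.2. We also have $f_j(x)=\mathbb E_xf_{j+1}(X_\theta)$. Comparing the two Taylor expansions and summing over $i$ gives, for $j<\sigma$,

$$\mathbb E[Y_{j+1}\mid\mathcal F_j]\le Y_j+C_H\theta\zeta\sum_i(1+|x_i(j)|)\le Y_j+C_H'\zeta.$$

The second bound of (3) applies to $Y_{j+1}$ with $\Lambda=C_H\sqrt n$. By Lemma E.1, except with probability $e^{-ck}$, either $\sigma<t$ or

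$$Y_t\le Y_{t_0}+\bigl(C_H'(H+1)\zeta+\varepsilon'\bigr)k.$$

On $\{\sigma\ge t\}$, we claim that $Y_{t_0}\le(\pi(f)+C\varepsilon')k$, with $C$ independent of $\varepsilon'$ and $H$.

- If $t-t_0\ge Hk$, this follows from the choice of $H$ and regularity at time $t_0$.
- Otherwise $t_0=0$ and $|x_i(0)|\le n^{-1/2}$. The claim then follows from Lemma 4.1 for $f=|u|$, and from symmetry for $f=\pm u$.

Choose $\varepsilon'$ small and then $k_0$ large. We obtain

$$\theta\sum_if(x_i(t))\le\pi(f)+\varepsilon b/4$$

for all three functions $f$. By Lemma 4.1 and $\pi(u)=0$, these are the first two conditions of (7). ∎

## Appendix D. Deferred Proofs in Section 5

### D.1 Proof of Lemma 5.1

Given $v_t=v$, we have $\gamma_t\ge(1-v)^2/k$. After sampling, the number of invalid agents is therefore binomial, with success probability at most

$$\phi(v)=v\bigl(1+v-(1-v)^2/k\bigr).$$

The function $\phi$ is increasing. Take $\lambda=\varepsilon n/(16k)$. For $v\le1/(2k)$, Lemma E.2 gives

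$$\mathbb E\bigl[e^{\lambda v_{t+1}}\mid\mathcal F_t\bigr]\le e^{\lambda\hat\phi(v)},\qquad\hat\phi(v)=\phi(v)+\frac Fn+\frac\varepsilon{16k^2}.$$

If $v=(1-s)/(2k)$ with $0\le s\le s_0:=\sqrt{\varepsilon/2}$, then

$$\hat\phi(v)-v\le\frac{s^2-3\varepsilon/4+2/k}{4k^2}\le0.$$

For smaller $v$, monotonicity gives $\hat\phi(v)\le(1-s_0)/(2k)$.

Stop the process when $v_t$ first exceeds $1/(2k)$. Until then, each round increases $\mathbb Ee^{\lambda v_t}$ by at most $e^{\lambda(1-s_0)/(2k)}$. Hence the probability of stopping by time $n$ is at most

$$(n+1)e^{-\lambda s_0/(2k)}=(n+1)e^{-cn/k^2}.$$

This is at most $n^{-2}$ when $\eta$ is small. ∎

### D.2 Proof of Lemma 5.2

In each round, the adversary moves $\lceil(1+\varepsilon)n/(4k^2)\rceil$ agents from valid opinions to one new opinion. It stops when $v_t\ge3/4$. If too few valid agents remain, it moves all of them and has succeeded. Put

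$$c_2=\varepsilon/24,\qquad A=14/c_2,\qquad M=(1+\varepsilon/10)/k.$$

*The valid opinions stay small.* At most $k+1$ opinions exist, so $\gamma_t\ge1/(k+1)$. Fix a valid opinion $i$, and let $d_t=p_i(t)-1/(k+1)$. The adversary never enlarges this opinion. As long as $p_i\le2/k$, equation (1) gives

$$d_t\le d_0+N_t+\frac2k\sum_{s<t}(d_s)_+,$$

where $N_t$ is the accumulated sampling noise.

Apply Lemmas E.1 and E.2 with $\lambda=\sqrt{n\log n}$. They give $N_t\le(3A+7)\sqrt{\log n/n}$ for all $t\le Ak$, except with probability $n^{-4}$. Since $d_0\le k^{-2}+n^{-1}$, Gronwall's inequality yields

$$d_t\le e^{2A}\Bigl(k^{-2}+n^{-1}+(3A+7)\sqrt{\log n/n}\Bigr)\le\frac\varepsilon{10k},$$

for $k_0$ large and $\eta$ small. So all valid shares stay below $M$ for $t\le Ak$, except with probability $n^{-3}$.

*The new opinion grows.* While the valid shares are below $M$, we have $\gamma_t\le v_t^2+M(1-v_t)$. For $v=v_t\le3/4$, the drift of $v_t$ is therefore at least

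$$v(1-v)(v-M)+\frac{1+\varepsilon}{4k^2}\ge c_2(v^2+k^{-2}).$$

The last inequality is checked separately on the ranges $v\le M$, $M\le v\le2M$ and $v\ge2M$.

Take $\lambda=c_2n/k$. By the lower-tail bound of Lemma E.2, the centered noise $\nu$ in one round satisfies

$$\log\mathbb Ee^{-\lambda\nu}\le\frac{\lambda^2v}n\le\frac{\lambda c_2}2(v^2+k^{-2}).$$

By Lemma E.1, except with probability $n^{-3}$, the following holds until either stopping condition is met:

$$v_t\ge a_t-\frac{3\log n}\lambda\ge a_t-\frac1k,\qquad a_t:=\frac{c_2}2\sum_{s<t}(v_s^2+k^{-2}).$$

After $\lceil4k/c_2\rceil$ rounds we have $a_t\ge2/k$. From then on $v_t\ge a_t/2$, so $a_{t+1}\ge a_t+c_2a_t^2/8$. Doubling from a value $a$ takes at most $8/(c_2a)+1$ rounds. Summing these times shows that $a_t$ would reach $2$ before time $Ak$. Hence $v_t$ reaches $3/4$ by that time. ∎

## Appendix E. Technical Lemmas

**Lemma E.1 (Bounded differences [13] and the maximal inequality).** *Let $Y$ be a function of independent variables, such that changing the $j$th variable changes $Y$ by at most $a_j$. Then*

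$$\mathbb Ee^{\lambda(Y-\mathbb EY)}\le\exp\Bigl(\lambda^2\sum_ja_j^2/8\Bigr).$$

*A nonnegative supermartingale started at $1$ ever exceeds $x$ with probability at most $1/x$. In particular, if martingale differences satisfy $\mathbb E[e^{\lambda\nu_t}\mid\mathcal F_{t-1}]\le e^{a\lambda^2}$ for all $\lambda$, then*

$$\mathbb P\Bigl(\max_{t\le T}\sum_{s\le t}\nu_s\ge x\Bigr)\le e^{-x^2/(4aT)}.$$

**Lemma E.2 (Binomial estimates).** *If $nY\sim\operatorname{Bin}(n,q)$, then $\mathbb E(Y-q)^4\le3q^2/n^2+q/n^3$. Moreover, for $0\le\lambda\le n$,*

$$\mathbb Ee^{\lambda(Y-q)}\le e^{q\lambda^2/n},\qquad\mathbb Ee^{-\lambda(Y-q)}\le e^{q\lambda^2/(2n)}.$$

**Lemma E.3 (Dawson's integral [17, Chapter 7]).** *As $|x|\to\infty$,*

$$D(x)=\frac1{2x}+\frac1{4x^3}+O(|x|^{-5}).$$

*By (2), it follows that $D'(x)=O(x^{-2})$ and $D''(x)=O(|x|^{-3})$.*

**Lemma E.4 (Exponential ergodicity [14, Theorem 6.1]).** *For the diffusion of Section 4 and any Lipschitz function $f$, there are $c,C>0$ such that*

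$$|\mathsf P_sf(x)-\pi(f)|\le Ce^{-cs}(1+|x|).$$

The cited theorem applies for two reasons. The transition density is continuous and positive, so compact sets are petite for a skeleton chain. Also, $\mathcal V(x)=\sqrt{1+x^2}$ satisfies $\beta\mathcal V'+\mathcal V''/2\le-c\mathcal V+C$.
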